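\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{const}[prop]{Construction}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\VF}{VF}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\del}{\partial}

\title[The density property without automorphisms]{Affine manifolds with the algebraic density property and no algebraic automorphisms}
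\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the algebraic density property does not force any algebraic symmetry. We construct smooth, rational, factorial and simply connected affine eightfolds which have this property and whose only algebraic automorphism is the identity. In every dimension at least six, we also obtain explicit varieties with the algebraic density property which carry no additive group action, no cylinder and no non-constant algebraic spray.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a smooth complex affine variety $X$, let $\VF(X)$ be the Lie algebra of algebraic vector fields. Let $\fL(X)$ be the subalgebra generated by the complete ones, that is, by those whose holomorphic flow exists for all complex times. Following Varolin \cite{V1}, one says that $X$ has the \emph{algebraic density property} if $\fL(X)=\VF(X)$. The model case is $\CC^n$ with $n\geq 2$, by the work of Anders\'en and Lempert \cite{A,AL}. There is a second way of saying that $X$ is highly symmetric: $X$ is \emph{flexible} if its tangent spaces are spanned by the orbits of algebraic $\Ga$-actions \cite{AFKKZ}.

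The two notions have parallel consequences. In dimension at least two, the first makes the holomorphic automorphism group infinitely transitive and makes $X$ elliptic in the sense of Gromov \cite{Gromov}. The second does the same in the algebraic category. They also share their main examples, such as affine homogeneous spaces of semisimple groups and smooth hypersurfaces $uv=p(x)$ (see the survey \cite{FK}). The problem of comparing the two classes is raised in \cite[\S 5]{AK}.

In this paper, we settle one direction of this comparison. The surface $\CC\times\CC^*$ has the algebraic density property, and a non-constant unit prevents it from being flexible; however, it still has an infinite-dimensional family of $\Ga$-actions. The questions to be answered are therefore whether the algebraic density property implies flexibility when the units are constant, and whether it implies the existence of even one $\Ga$-action. We show that it does not imply the existence of a single non-trivial algebraic automorphism.

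\subsection{Varieties without automorphisms}

Our examples are built in three steps. We begin with the cubic surface
\[ S=\{s_1s_2s_3-s_1-s_2=1\}\subset\CC^3, \]
which contains only finitely many affine lines. The quaternion algebra $(s_1,s_2)$ is a division algebra over $\CC(S)$, and its norm form extends to a non-degenerate quadratic form over all of $S$. The unit quadrics of this form make up a bundle $Q\lra S$. Every closed fibre of this bundle is isomorphic to $\SL_2$, whereas the generic fibre is an anisotropic twisted form of $\SL_2$. The twist does not affect the completeness of linear vector fields, but it prevents their flows from being algebraic.

Next, we perform an affine modification of $Q\times\CC^k$ along a centre of codimension three (Construction \ref{const X}). This produces complete vector fields which do not preserve the volume form, and it creates no $\Ga$-action. Finally, for $k=3$, we prove that every automorphism of the modification comes from a countable group that is independent of the centre. Moving the centre then gives the main result.

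\begin{thm}\label{main thm}
There is a smooth complete intersection $X\subset\CC^{10}$ of dimension $8$ with the following properties.
\begin{enumerate}
\item $X$ is rational, factorial and simply connected; in particular, $\cO(X)^*=\CC^*$.
\item $X$ has the algebraic density property.
\item The identity is the only algebraic automorphism of $X$.
\end{enumerate}
\end{thm}

One can take for $X$ a very general member of an explicit family with $18$ parameters. The proof is completed in \S\ref{sec trivial}.

\subsection{Varieties without sprays}

If we only wish to rule out additive symmetries, no genericity is needed and the dimension can be lowered.

\begin{thm}\label{spray thm}
For every $n\geq 6$, there is a smooth, rational, factorial and simply connected complete intersection $X\subset\CC^{n+2}$ of dimension $n$ which has the algebraic density property and satisfies the following condition. If $W\subset X$ is Zariski open and $\sigma:W\times\A^1\lra X$ is a morphism with $\sigma(x,0)=x$ for all $x$, then $\sigma(x,t)=x$ for all $x$ and $t$.

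In particular, $X$ has no non-trivial $\Ga$-action, has no non-empty open subset of the form $W'\times\A^1$, and is not algebraically subelliptic.
\end{thm}

Equations for these varieties are given in Example \ref{ex explicit}.

\subsection{Connections with previous work}

The standard route to the algebraic density property is the criterion of Kaliman and Kutzschebauch \cite{KK08}. It asks for a transitive algebraic automorphism group and for compatible pairs of vector fields, one member of each pair being locally nilpotent. It has been applied to homogeneous spaces \cite{KK17} and generalised in \cite{AFHKS}. To our knowledge, every positive-dimensional variety previously known to have the algebraic density property admits a non-trivial $\Ga$-action.

Two earlier results come closest to ours. Leuenberger \cite{Leu} proved the holomorphic density property for the Koras--Russell cubic, which is not flexible but does have many $\Ga$-actions. Andrist \cite{And} proved the symplectic density property for Markov-type surfaces, whose algebraic automorphism groups are discrete; that property concerns only volume-preserving fields.

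We use several known ideas. From Kaliman and Kutzschebauch we take the strategy of finding an $\cO(X)$-module inside $\fL(X)$ \cite{KK08}, and its version for $(n-2)$-forms and semi-compatible pairs \cite[\S 3]{KK16}. Treating the volume-preserving fields first and the divergence afterwards goes back to \cite{A,AL}. Affine modifications were developed by Kaliman and Zaidenberg \cite{KZ}. The principle that a family of varieties containing cylinders need not contain a relative cylinder, because of the arithmetic of its generic fibre, appears in the work of Dubouloz and Kishimoto \cite{DK}.

\subsection{The structure of the paper}

We construct the varieties in \S\ref{sec construction} and prove that they have the algebraic density property in \S\ref{sec ADP}. Their sprays and automorphisms are studied in \S\ref{sec aut}. Explicit examples and holomorphic consequences are collected in \S\ref{sec ex}.

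\subsection*{Notation}

Varieties are complex, and morphisms, vector fields and differential forms are algebraic unless we say otherwise. We write $\Aut(X)$ for the group of algebraic automorphisms. A \emph{line} in $X$ is a non-constant morphism $\A^1\lra X$, or its image. A volume form is a nowhere vanishing form of top degree. We write $H_t$ for the partial derivative of $H$ with respect to a coordinate $t$.

\section{Construction of the varieties}\label{sec construction}

\subsection{The base surface}

For $k\geq 1$, let
\[ P_k(u)=u_1u_2\cdots u_k-u_1-\dots-u_{k-1} \quad\text{and}\quad \Sigma_k=\{P_k=1\}\subset\CC^k. \]
The polynomial $P_k$ has degree one in each variable. It is homogeneous of degree $1$ for the weights $(1,\dots,1,2-k)$, so $dP_k$ vanishes nowhere on $\Sigma_k$ by Euler's identity. Moreover, $\Sigma_k$ is irreducible, as the two coefficients of $P_k-1$ as a polynomial in $u_k$ are coprime. We put $\Delta_k=\prod_j u_j\,\del_jP_k$.

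\begin{lemma}\label{lemma degree}
Let $L\supset\CC$ be a field and let $a\in L[t]^k$ have non-zero entries.
\begin{enumerate}
\item If at least two entries are non-constant, then $\deg P_k(a)>\max_i\deg a_i$.
\item If $a_j$ is the only non-constant entry, then $P_k(a)-\del_jP_k(a(0))\,a_j$ is constant.
\end{enumerate}
In particular, if $P_k(a)$ is constant and $\Delta_k(a(0))\neq0$, then $a$ is constant.
\end{lemma}
\begin{proof}
In the first case, the product $a_1\cdots a_k$ has larger degree than every $a_i$. The second case holds because $P_k$ has degree one in $u_j$.
\end{proof}

Let $S$ be a copy of $\Sigma_3$ with coordinates $s=(s_1,s_2,s_3)$. Its function field is $K=\CC(s_1,s_2)$.

\begin{lemma}\label{lemma S}
The following statements hold.
\begin{enumerate}
\item $S$ is factorial and simply connected, and its units are constant.
\item Each surface $\{P_3=c\}$ is irreducible and contains only finitely many lines. It is isomorphic to $S$ if and only if $c\neq0$.
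\item The group $\Aut(S)$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Each ring $\cO(S)/(s_i)$ is a polynomial ring in one variable, so the $s_i$ are prime and their zero loci are lines. Inverting $s_1s_2$ gives $\CC[s_1^{\pm1},s_2^{\pm1}]$. Hence $\cO(S)$ is factorial by Nagata's criterion, and its units are constant. The fundamental group of the open torus surjects onto $\pi_1(S)$, and it is generated by small loops around $\{s_1=0\}$ and $\{s_2=0\}$. This proves (1).

The polynomial $P_3-c=u_1u_2u_3-(u_1+u_2+c)$ is irreducible. Where $u_1u_2\neq0$ on its zero locus, we have
\[ u_3=\frac{u_1+u_2+c}{u_1u_2},\qquad \del_1P_3=\frac{u_2+c}{u_1},\qquad \del_2P_3=\frac{u_1+c}{u_2},\qquad \del_3P_3=u_1u_2. \]
Thus $\Delta_3$ cuts out a curve, which contains all the lines by Lemma \ref{lemma degree}. The isomorphism
\begin{equation}\label{eq scaling}
\CC^*\times\Sigma_3\lra\{P_3\neq0\},\qquad (c,u)\longmapsto(cu_1,cu_2,c^{-1}u_3)
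\end{equation}
identifies $\{P_3=c\}$ with $S$ for $c\neq0$. The surface $\{P_3=0\}$ has a non-constant unit, since $(u_1u_3-1)(u_2u_3-1)=u_3P_3+1$. This proves (2).

The group $\Aut(S)$ permutes the finitely many lines in $S$. If $\gamma$ preserves each of them, then $\gamma^*s_i=c_is_i$ with $c_i\in\CC^*$. The equation of $S$ gives $c_1c_2c_3(s_1+s_2+1)=c_1s_1+c_2s_2+1$, so all the $c_i$ equal $1$. This proves (3).
\end{proof}

\subsection{A twisted form of $\SL_2$}

For $s\in S$, consider the symmetric bilinear form $b_s(v,v')={}^tv\,G(s)\,v'$ on $\CC^4$, where
\[ G(s)=\begin{pmatrix} s_1&0&1&0\\ 0&s_2&1&0\\ 1&1&s_3&0\\ 0&0&0&1\end{pmatrix}. \]
Since $\det G(s)=P_3(s)=1$, it is non-degenerate for every $s$. We write $b_s(v)=b_s(v,v)$ and define
\[ Q=\{(s,v)\in S\times\CC^4 : b_s(v)=1\}. \]
The projection $Q\lra S$ is smooth and has the section $v=(0,0,0,1)$. It is locally trivial in the analytic topology, with fibres $Q_s\cong\SL_2$.

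\begin{rmk}\label{rmk no plane}
For $v\in Q_s$, the orthogonal complement $v^\perp$ is a non-degenerate quadratic space of dimension three, so it contains no totally isotropic plane. In particular, $Q_s$ contains no affine plane of $\CC^4$.
\end{rmk}

\begin{lemma}\label{lemma aniso}
Let $L$ be a purely transcendental extension of $K$, and let $b'=\gamma^*b$ for some $\gamma\in\Aut(S)$. Then $b'$ is anisotropic over $L$, and every $v\in L[t,t^{-1}]^4$ with $b'(v)=1$ belongs to $L^4$.
\end{lemma}
\begin{proof}
Completing squares gives
\[ b(v)=s_1(v_1+v_3/s_1)^2+s_2(v_2+v_3/s_2)^2+v_3^2/(s_1s_2)+v_4^2. \]
So $b\cong\langle s_1,s_2,s_1s_2,1\rangle$ over $K$. If we evaluate this diagonal form on polynomials in $s_1,s_2$, the leading monomials of the non-zero terms have distinct exponents modulo $2$ and cannot cancel. Hence $b$ is anisotropic over $K$, and so is $b'$. Anisotropy passes to purely transcendental extensions, as one sees by taking leading coefficients. Finally, if $v$ involved a positive (resp.\ negative) power of $t$, its highest (resp.\ lowest) coefficient would be isotropic.
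\end{proof}

\begin{prop}\label{prop Q}
The following statements hold.
\begin{enumerate}
\item $Q$ is factorial and simply connected, and $\CC(Q)$ is purely transcendental over $K$.
\item For every irreducible variety $W$, every dominant morphism $\psi:Q\times W\lra S$ factors through $S\times W$.
\item The group $\Aut(Q)$ is countable.
\end{enumerate}
\end{prop}
\begin{proof}
The base and the fibres of $Q\lra S$ are simply connected, hence so is $Q$. The generic fibre is the complement of a hyperplane section in a smooth projective quadric threefold with a $K$-point. It is therefore $K$-rational and has trivial class group. As $Q\lra S$ is smooth with geometrically integral fibres, the primes of $\cO(S)$ remain prime in $\cO(Q)$. Nagata's criterion now gives (1).

For (2), let $x\in Q_s\times\{w\}$ be such that $\psi(x)$ lies on no line of $S$; this holds on a dense open subset of $Q\times W$. Any two points of $Q_s\cong\SL_2$ are joined by a chain of lines, and $\psi$ contracts, one after the other, the members of any chain starting at $x$. Thus $\psi$ is constant on $Q_s\times\{w\}$. By density, $\psi$ is the pullback of its restriction to the section.

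By (2), we have a homomorphism from $\Aut(Q)$ to the finite group $\Aut(S)$. Its kernel injects into the set of $v\in\cO(Q)^4$ with $b(v)=1$. Since $\cO(Q)$ has countable dimension, it is enough to show that this set meets each finite-dimensional subspace $V\subset\cO(Q)^4$ in finitely many points. The intersection is a closed subvariety of $V$. If it had positive dimension, a branch at infinity would give a Laurent series
\[ v(t)=t^{-m}(v^{(0)}+tv^{(1)}+\cdots),\qquad m>0,\quad v^{(i)}\in V,\quad v^{(0)}\neq0, \]
with $b(v(t))=1$. Then $b(v^{(0)})=0$, contradicting Lemma \ref{lemma aniso} for $L=\CC(Q)$.
\end{proof}

\subsection{The affine modification}

Fix $k\geq1$ and let $n=k+5$. We put
\[ R=P_k(u)-1,\qquad R_j=\del R/\del u_j,\qquad U=\{R\neq0\}\subset\CC^k. \]
Let $Y=Q\times\CC^k$, and let $D=Q\times\Sigma_k$ be the zero locus of $R$ in $Y$.

\begin{const}\label{const X}
Let $\Lambda$ be the vector space of pairs $\ell=(\ell_1,\ell_2)$ of affine-linear functions of $(s,u,v_3,v_4)$. For $\ell\in\Lambda$, put $f_i=v_i-\ell_i$ and
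\[ Z=Z_\ell=\{f_1=f_2=0\}\subset D,\qquad X=X_{k,\ell}=\{Ry_1=f_1,\ Ry_2=f_2\}\subset Y\times\CC^2. \]
We write $E=Z\times\CC^2$ for the zero locus of $R$ in $X$. The projection $X\lra Y$ identifies $X^\circ=X\setminus E$ with $Q\times U$.
\end{const}

Eliminating $v_1,v_2$ and writing $z_1,z_2$ for $v_3,v_4$, we can also view $X$ as the hypersurface $\{F=0\}$ in $S\times\CC^{k+4}$, where
\begin{equation}\label{eq F}
F(s,u,y,z)=b_s(v)-1,\qquad v=(Ry_1+\ell_1,\ Ry_2+\ell_2,\ z_1,\ z_2).
\end{equation}
So $X$ is defined by two equations in $\CC^{n+2}$.

\begin{defn}
The pair $\ell$ is \emph{admissible} if $Z$ is non-empty and irreducible, and $df_1,df_2$ are linearly independent on the tangent space of $D$ at every point of $Z$.
\end{defn}

The subspaces $\{f_1=f_2=0\}$ form a dense open subset of the family of all affine subspaces of codimension two in $\CC^{k+7}$. As $D$ is smooth and irreducible of dimension at least five, a general $\ell$ is admissible by Bertini's theorem. The pair $\ell=0$ is admissible too: in that case $Z$ is the product of $\Sigma_k$ with the smooth irreducible hypersurface $\{s_3z_1^2+z_2^2=1\}\subset S\times\CC^2$. From now on, $\ell$ is assumed to be admissible.

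\begin{prop}\label{prop X}
The variety $X$ is smooth and irreducible of dimension $n$. It is rational, factorial and simply connected, its units are constant, and $R$ is prime in $\cO(X)$. The projection $Z\lra S\times\Sigma_k$ is dominant.
\end{prop}
\begin{proof}
Along $E$, the two equations of $X$ have differentials $y_i\,dR-df_i$, which are independent by admissibility. So $X$ is smooth of pure dimension $n$. Since $\dim E=n-1$, the open set $X^\circ$ is dense, and $X$ is irreducible and rational. The ring $\cO(X)/(R)=\cO(Z)[y_1,y_2]$ is a domain, and $\cO(X)[1/R]=\cO(Q)[u][1/R]$ is factorial. Hence $\cO(X)$ is factorial.

The group $\pi_1(X^\circ)=\pi_1(U)$ surjects onto $\pi_1(X)$. It is normally generated by a meridian of the irreducible hypersurface $\Sigma_k\subset\CC^k$. Since $R$ vanishes to order one along $E$, a small disc transverse to $E$ maps to a disc transverse to $\Sigma_k$. The meridian therefore dies in $X$, and $\pi_1(X)=1$. Consequently every unit has a holomorphic logarithm. It then has neither zeros nor poles on a smooth compactification, so it is constant.

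Finally, $\dim Z=k+2$, the variety $S\times\Sigma_k$ is irreducible of dimension $k+1$, and the fibres of the projection have dimension at most one by Remark \ref{rmk no plane}.
\end{proof}

\section{The algebraic density property}\label{sec ADP}

\subsection{A criterion without locally nilpotent fields}

In this subsection only, $X$ is any smooth irreducible affine variety of dimension $n\geq3$ with a volume form $\omega$. Let $\fL=\fL(X)$, and let $\fL_0\subset\fL$ be the Lie algebra generated by the complete fields of divergence zero. If $\nu$ is such a field and $\nu(f)=0$, then $f\nu$ is again complete and of divergence zero. For $x\in X$, the linear parts of the fields in $\fL_0$ that vanish at $x$ form a Lie algebra $\mathfrak{h}_x\subset\mathfrak{sl}(T_xX)$.

\begin{prop}\label{prop criterion}
Suppose that the following conditions hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
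\item The fields in $\fL_0$ span every tangent space of $X$.
\item We have $\mathfrak{h}_x=\mathfrak{sl}(T_xX)$ for all $x$ in a dense open subset.
\item There are complete fields $\xi,\eta$ of divergence zero such that $\xi\wedge\eta\neq0$ and $\cO(X)$ is spanned by $\ker\xi\cdot\ker\eta$.
\item There is a complete field $\theta$ whose divergence $\varphi$ is not constant.
\end{enumerate}
Then $X$ has the algebraic density property.
\end{prop}
\begin{proof}
Let $M$ be the module of sections of $TX$ or of $\Lambda^2TX$. We first show that a non-zero submodule $N\subset M$ which is stable under Lie derivatives along $\fL_0$ equals $M$. Choose $x$ as in (b) such that the space $N(x)$ of values of $N$ is non-zero. This space is stable under $\mathfrak{h}_x$, so it is the whole fibre. By Nakayama's lemma, the annihilator $I$ of $M/N$ is non-zero. The identity $\nu(f)m=L_\nu(fm)-fL_\nu m$ shows that $I$ is stable under $\fL_0$. By (a), the module $\VF(X)$ is generated by $\fL_0$, so $I$ is stable under all derivations. A non-zero ideal with this property has no zeros, and hence $N=M$.

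Let $\Theta:\VF(X)\lra\Omega^{n-1}(X)$ be the isomorphism $\nu\mapsto\iota_\nu\omega$. Consider the submodule
\[ N=\{\beta\in\Omega^{n-2}(X) : d(f\beta)\in\Theta(\fL_0)\text{ for all }f\in\cO(X)\}. \]
For $\nu\in\fL_0$ we have $L_\nu\Theta(\mu)=\Theta([\nu,\mu])$ and $d(fL_\nu\beta)=L_\nu d(f\beta)-d(\nu(f)\beta)$, so $N$ is stable under $\fL_0$. For $f\in\ker\xi$ and $g\in\ker\eta$, Cartan's formula gives
\[ \Theta([f\xi,g\eta])=d(fg\,\iota_\xi\iota_\eta\omega), \]
as in \cite[\S 3]{KK16}. By (c), the non-zero form $\iota_\xi\iota_\eta\omega$ lies in $N$. Contraction with $\omega$ identifies bivector fields with $(n-2)$-forms, compatibly with $\fL_0$. Therefore $N=\Omega^{n-2}(X)$, and $\Theta(\fL_0)$ contains every exact $(n-1)$-form.

Now let $\beta$ be any $(n-2)$-form, and let $\mu\in\fL_0$ satisfy $\Theta(\mu)=d\beta$. Then
\[ \Theta([\theta,\mu])=L_\theta\,d\beta-\varphi\,d\beta=d(L_\theta\beta-\varphi\beta)+d\varphi\wedge\beta. \]
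So $\Theta(\fL)$ contains the non-zero submodule $d\varphi\wedge\Omega^{n-2}(X)$. The largest submodule of $\VF(X)$ contained in $\fL$ is thus non-zero. It is stable under $\fL_0$, because $f[\nu,\mu]=[\nu,f\mu]-\nu(f)\mu$. By the first paragraph, it equals $\VF(X)$.
\end{proof}

\subsection{Complete vector fields}

We return to $X=X_{k,\ell}$. Recall that a smooth hypersurface $\{H=0\}$ in a variety with a volume form inherits a volume form by taking the residue. For a field that annihilates $H$, taking the divergence commutes with restriction to the hypersurface. In this way we obtain volume forms on $S$, on $Q$ and, using \eqref{eq F}, on $X$. Let $\omega_Y$ be the product volume form on $Y$. Substituting $v_i=Ry_i+\ell_i$ shows that the volume form of $X$ satisfies
\begin{equation}\label{eq omega}
\omega=\pm R^{-2}\omega_Y\quad\text{on }X^\circ.
\end{equation}

For a function $H$ and two coordinates $t,t'$, let
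\[ J_{t,t'}(H)=H_{t'}\,\del_t-H_t\,\del_{t'}. \]
This field annihilates $H$ and has divergence zero. If $H$ has degree at most two in the pair $(t,t')$, its flow solves an affine-linear equation with constant coefficients, so it is complete. We use three kinds of complete fields on $X$.

\smallskip
\noindent\textit{Conic fields.} Let $(t,t')$ be the pair $(y_1,y_2)$, or a pair of distinct coordinates among $u,y,z$ with $t'\in\{z_1,z_2\}$. The vector $v$ in \eqref{eq F} is affine-linear in $(t,t')$, because $R$ has degree one in each $u_j$. Hence
\[ \xi_{t,t'}=J_{t,t'}(F) \]
is a complete field of divergence zero on $X$.

\smallskip
\noindent\textit{Lifted fields.} Let $\delta$ be one of the following fields on $Y$:
\begin{equation}\label{eq delta}
J_{v_i,v_j}(b),\qquad J_{u_i,u_j}(R),\qquad \tilde\tau=\tau-\tfrac12\big(G^{-1}\tau(G)\,v\big)\cdot\del_v\quad\text{with }\tau=J_{s_i,s_j}(P_3).
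\end{equation}
The field $\tilde\tau$ is regular on $S\times\CC^4$ because $\det G=1$, and it annihilates $b$. Its divergence is $-\frac12\tr(G^{-1}\tau(G))=-\frac12\tau(\det G)=0$. It is complete, since along an orbit of $\tau$ the vector $v$ solves a linear equation with entire coefficients. Thus every $\delta$ in \eqref{eq delta} is complete, has divergence zero and annihilates $R$. The first family spans the tangent spaces of the quadrics $Q_s$, the second spans those of $\Sigma_k$, and the fields $\tau$ span those of $S$. So together the fields $\delta$ span the tangent spaces of $D$.

We lift $R\delta$ to a field $\hat\delta$ on $X$ by setting $\hat\delta(y_i)=\delta(f_i)$. It is complete, because $R\delta$ is complete and $y_i$ is found by integrating an entire function. It has divergence zero by \eqref{eq omega}.

\smallskip
\noindent\textit{A field with non-constant divergence.} We lift the field $s_1R\,\del_{u_1}$ on $Y$ to a field $\theta$ on $X$ by setting
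\[ \theta(y_i)=s_1(\del_{u_1}f_i-R_1y_i). \]
The functions $s$, $v$, $u_2,\dots,u_k$ and $R_1$ are constant along its orbits, and $u_1,y_1,y_2$ solve affine-linear equations with constant coefficients. So $\theta$ is complete. By \eqref{eq omega}, its divergence is
\begin{equation}\label{eq div}
R^2\,\del_{u_1}(s_1R^{-1})=-s_1R_1.
\end{equation}

\subsection{Verification of the criterion}

Let $e_a=\del v/\del z_a$ for $a=1,2$. These are constant vectors, and together with the first two standard basis vectors they form a basis of $\CC^4$. Writing $p=G(s)v$, we have
\begin{equation}\label{eq derivatives}
F_{z_a}=2b_s(v,e_a),\qquad F_{z_az_{a'}}=2b_s(e_a,e_{a'}),\qquad F_{u_j}=2\sum_{i=1}^2p_i\,(R_jy_i+\del_{u_j}\ell_i).
\end{equation}

\begin{lemma}\label{lemma span}
The fields in $\fL_0$ span every tangent space of $X$.
\end{lemma}
\begin{proof}
Let $T$ be the locus where they do not. It is defined by the ideal generated by the functions $\omega(\nu_1,\dots,\nu_n)$ with $\nu_i\in\fL_0$. This ideal is stable under $\fL_0$, and in characteristic zero so is its radical. Hence the fields in $\fL_0$ are tangent to $T$, and their flows preserve $T$.

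At a point where $RF_{z_2}\neq0$, the fields $\xi_{t,z_2}$ span the tangent space of the fibre of $X\lra S$, and the lifts of the fields $\tilde\tau$ project to a spanning set for $S$. Such a point is not in $T$. If $T$ met $X^\circ$, then by using the lifts of the fields $J_{v_i,v_j}(b)$ we would find that $T$ contains a whole quadric $Q_s\times\{u\}$. But the non-zero linear function $F_{z_2}=2b_s(v,e_2)$ does not vanish identically on $Q_s$. Therefore $T\subset E$.

On $E=Z\times\CC^2$, the flow of $\hat\delta$ fixes the point of $Z$ and translates $y$ in the direction $(\delta f_1,\delta f_2)$. By admissibility these directions span $\CC^2$. So $T$ is invariant under all translations in $y$.

As $R$ vanishes on $T$, so does $\xi_{u_j,z_a}(R)=F_{z_a}R_j$. The $R_j$ have no common zero on $E$, and hence $F_{z_1}=F_{z_2}=0$ on $T$. Applying $\xi_{u_j,z_a}$ to $F_{z_{a'}}$ now gives
\[ F_{u_j}F_{z_az_{a'}}=0\quad\text{on }T\text{, for all }j,a,a'. \]
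At a point of $T$, the plane spanned by $e_1,e_2$ lies in $v^\perp$, so it is not totally isotropic by Remark \ref{rmk no plane}. By \eqref{eq derivatives}, all the $F_{u_j}$ vanish on $T$. On $E$, the vectors $v$ and $p$ do not depend on $y$. Translation invariance and \eqref{eq derivatives} therefore give $p_1=p_2=0$ on $T$. Thus $v$ is orthogonal to a basis of $\CC^4$ at every point of $T$. Since $b_s(v)=1$, the set $T$ is empty.
\end{proof}

\begin{thm}\label{thm ADP}
For every $k\geq1$ and every admissible $\ell$, the variety $X_{k,\ell}$ has the algebraic density property.
\end{thm}
\begin{proof}
We apply Proposition \ref{prop criterion}. Condition (a) is Lemma \ref{lemma span}, and (d) follows from \eqref{eq div}.

For (c), take $\xi=\xi_{u_1,z_2}$ and $\eta=\xi_{y_1,y_2}$. Every coordinate function is annihilated by one of them, so every monomial lies in $\ker\xi\cdot\ker\eta$. Also, $du_1\wedge dy_1$ takes the value $F_{z_2}F_{y_2}=2Rp_2F_{z_2}$ on $\xi\wedge\eta$, and this function is not identically zero.

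For (b), let $x$ be a point where $s_1s_2RF_{z_2}\neq0$. The functions $s_1,s_2,u_1,\dots,u_k,y_1,y_2,z_1$ are local coordinates on $X$ at $x$; we call the last $n-2$ of them vertical. Let $m_{t,t'}=\del_t\otimes dt'$ be the associated elementary endomorphisms of $T_xX$. For vertical $t$, the field $\xi_{t,z_2}$ equals $F_{z_2}\del_t$ in these coordinates. For $t'\neq t$, the field $(t'-t'(x))\,\xi_{t,z_2}$ lies in $\fL_0$ and vanishes at $x$, so $m_{t,t'}\in\mathfrak{h}_x$.

The lifts of the fields $\tilde\tau$ annihilate $u_1$, and their values at $x$ project to a spanning set for $S$. Multiplying them by $u_1-u_1(x)$ and subtracting the elements already found, we see that $m_{s_i,u_1}\in\mathfrak{h}_x$ for $i=1,2$. Finally, $[m_{s_i,u_1},m_{u_1,t'}]=m_{s_i,t'}$ for $t'\neq s_i,u_1$. So $\mathfrak{h}_x$ contains all the off-diagonal elementary matrices, and they generate $\mathfrak{sl}(T_xX)$.
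\end{proof}

\section{Sprays and automorphisms}\label{sec aut}

\subsection{Lines through the generic point}

Every closed point of $X$ lies on a line. We now show that no line through the generic point is defined over the function field.

\begin{prop}\label{prop generic}
Let $L$ be a purely transcendental extension of $\CC(X)$, and let $x_0\in X(L)$ be the generic point. Every $x\in X(L[t])$ with $x(0)=x_0$ is constant.
\end{prop}
\begin{proof}
Write $x=(s,v,u,y)$. As $P_3(s)=1$ and $\Delta_3(s(0))\neq0$, Lemma \ref{lemma degree} shows that $s$ is constant. The field $\CC(X)=\CC(Q)(u_1,\dots,u_k)$ is purely transcendental over $K$, so $v$ is constant by Lemma \ref{lemma aniso}. We are left with the equation
\begin{equation}\label{eq line}
R(u(t))\,y_1(t)=v_1-\ell_1(s,u(t),v_3,v_4),
\end{equation}
whose right-hand side has degree at most $\max_j\deg u_j(t)$. The function $f_1$ is non-constant on each quadric $Q_s\times\{u\}$. Hence $y_1(0)$ does not belong to the subfield $\CC(u(0))$ of $L$, and in particular it is non-zero. The $u_j(0)$ are non-zero as well.

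By Lemma \ref{lemma degree}(1) and \eqref{eq line}, at most one $u_j(t)$ is non-constant. Suppose that there is exactly one. As $R_j(u(0))\neq0$, the polynomials $R(u(t))$ and $u_j(t)$ have the same degree, so $y_1$ is constant. Comparing leading coefficients in \eqref{eq line} gives $R_j(u(0))\,y_1(0)=-\del_{u_j}\ell_1\in\CC$. This puts $y_1(0)$ in $\CC(u(0))$, a contradiction. So $u$ is constant, and then so are the $y_i=f_i/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spray thm}]
Take $X=X_{n-5,\ell}$ for any admissible $\ell$, for instance $\ell=0$. A morphism $\sigma$ as in the statement, with $W$ non-empty, defines a point of $X(\CC(X)[t])$ whose value at $0$ is the generic point. The first part therefore follows from Proposition \ref{prop X}, Theorem \ref{thm ADP} and Proposition \ref{prop generic}.

A non-trivial $\Ga$-action or a cylinder would provide a morphism $\sigma$ that depends on $t$. An algebraic spray is a morphism to $X$ from a vector bundle over $X$ which is the identity on the zero section. Restricting it to the multiples of local sections, we see that it is constant on the fibres of the bundle. So no family of algebraic sprays is dominating, which means that $X$ is not algebraically subelliptic.
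\end{proof}

\subsection{The automorphism group}

For the rest of this section, $k=3$. Thus $\dim X=8$ and $\dim Q=\dim Z=5$. Let $\pi:X\lra S$ and $\rho:X\lra Q$ be the projections.

\begin{lemma}\label{lemma descend}
For every $g\in\Aut(X)$, there is a unique $\gamma\in\Aut(Q)$ with $\rho\circ g=\gamma\circ\rho$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop Q}(2), the restriction of $\pi\circ g$ to $Q\times U$ factors through $S\times U$. So $g^*s_i=h/R^m$ for some $h\in\cO(S\times\CC^3)$ and some minimal $m\geq0$. If $m>0$, then $h$ vanishes on $E$. As $E$ dominates $S\times\Sigma_3$ by Proposition \ref{prop X}, the function $h$ is then divisible by $R$, contradicting minimality. Hence $\pi\circ g$ factors through a dominant morphism $S\times\CC^3\lra S$. Since a general point of $S$ lies on no line, this morphism factors through $S$. The same applies to $g^{-1}$, so $g$ covers an automorphism $\gamma_0$ of $S$.

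The vector $g^*v\in\cO(X)^4$ satisfies $(\gamma_0^*b)(g^*v)=1$. Let $L_j=\CC(Q)(u_i:i\neq j)$. Since $R$ has degree one in $u_j$, we have
\[ \cO(X)\subset\cO(Q\times U)\subset L_j[R,R^{-1}], \]
where $R$ is transcendental over $L_j$. By Lemma \ref{lemma aniso}, the entries of $g^*v$ lie in $L_j$ for each $j$. They are therefore regular functions on $Q\times U$ which do not depend on $u$, so they lie in $\cO(Q)$. Thus $g^*$ maps $\cO(Q)$ into itself, and so does its inverse.
\end{proof}

\begin{lemma}\label{lemma E}
Every $g\in\Aut(X)$ satisfies $g(E)=E$.
\end{lemma}
\begin{proof}
Consider the lines in $X$ that lie in a fibre of $\rho$ and along which $R$ is not constant. We claim that their union meets $X^\circ$ inside a closed subset $B$ of dimension at most $6$. Let $(q,u(t),y(t))$ be such a line, where $q\in Q$. The polynomial $R(u(t))$ has a zero $t_0$, and then $(q,u(t_0))\in Z$. There are three cases.

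\textit{Case 1.} Some $u_i(t)$ is zero. Then $q$ lies in the image of $Z\cap\{u_i=0\}$, which has dimension at most $4$ because $Z$ is irreducible and dominates $\Sigma_3$. As $u(t)$ lies in the plane $\{u_i=0\}$, these lines sweep out a set of dimension at most $6$ in $X^\circ$.

\textit{Case 2.} Exactly one $u_j(t)$ is non-constant. Then the image of the line in $Y$ passes through $Z$ and is parallel to the $u_j$-axis. These lines sweep out a set of dimension at most $\dim Z+1=6$ in $X^\circ$.

\textit{Case 3.} No $u_i(t)$ is zero and at least two are non-constant. By Lemma \ref{lemma degree}(1), $R$ has larger degree than $f_1$ and $f_2$ along the line. As it divides both, $f_1=f_2=0$ on the line. By Remark \ref{rmk no plane}, the subset $\{f_1=f_2=0\}$ of $Y$ has fibres of dimension at most one over $S\times\CC^3$, so its dimension is at most $6$.

This proves the claim. Suppose now that $g(E)\neq E$. Then $g(E)$ is an irreducible divisor which meets $X^\circ$, so there is a point $x\in E$ with $g(x)\in X^\circ\setminus B$. Let $\Pi\cong\A^2$ be the fibre of $E\lra Z$ through $x$. By Lemma \ref{lemma descend}, $g(\Pi)$ lies in a fibre of $\rho$. By the claim, $R\circ g$ is constant on every straight line of $\Pi$ through $x$, and hence on $\Pi$. Its value $c$ is non-zero. So $g$ embeds $\A^2$ into the surface $\{R=c\}\subset U$, contradicting Lemma \ref{lemma S}(2).
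\end{proof}

Let $\Gamma=\Aut(Q)\times\Aut(\Sigma_3)$. This group acts faithfully on $D$ and does not depend on $\ell$. It is countable by Lemma \ref{lemma S}(3) and Proposition \ref{prop Q}(3).

\begin{thm}\label{thm aut}
For every admissible $\ell$, the group $\Aut(X_{3,\ell})$ embeds in the stabiliser of $Z_\ell$ in $\Gamma$. In particular, it is countable.
\end{thm}
\begin{proof}
Let $g\in\Aut(X)$, and let $\gamma$ be given by Lemma \ref{lemma descend}. As $R$ is prime and the units of $X$ are constant, Lemma \ref{lemma E} shows that $g^*R=\lambda R$ for some $\lambda\in\CC^*$. For $c\neq0$, the automorphism $g$ therefore maps $\{q\}\times\{R=c\}$ isomorphically onto $\{\gamma(q)\}\times\{R=\lambda c\}$. By Lemma \ref{lemma S}(2), the surface $\{R=-1\}$ is not isomorphic to any other level set of $R$ in $\CC^3$. Hence $\lambda=1$.

Use \eqref{eq scaling} to identify the open subset $Y'=\{P_3(u)\neq0\}$ of $Y$ with $Q\times\CC^*\times\Sigma_3$. Then $D$ is the locus where the middle coordinate equals $1$. Away from this locus, $g$ has the form
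\[ (q,c,u)\longmapsto(\gamma(q),\,c,\,h_{q,c}(u)),\qquad h_{q,c}\in\Aut(\Sigma_3). \]
For each $h$ in the finite group $\Aut(\Sigma_3)$, the condition $h_{q,c}=h$ is closed on the irreducible variety $Q\times(\CC\setminus\{0,1\})$. So $h_{q,c}=h$ is independent of $(q,c)$. The pair $(\gamma,h)$ determines $g$ on a dense open set, and we obtain an injective homomorphism $\Aut(X)\lra\Gamma$.

Let $\kappa:X\lra Y$ be the projection. By density, $\kappa\circ g=(\gamma\times\mathrm{id}\times h)\circ\kappa$ on all of $\kappa^{-1}(Y')$. This open set contains $E$. Since $g(E)=E$ and $\kappa(E)=Z$, the pair $(\gamma,h)$ preserves $Z$.
\end{proof}

\subsection{Moving the centre}\label{sec trivial}

It remains to choose $\ell$ so that this stabiliser is trivial.

\begin{proof}[Proof of Theorem \ref{main thm}]
Consider the incidence variety
\[ I=\{(x,\ell)\in D\times\Lambda : x\in Z_\ell\}. \]
It is irreducible, since the incidence condition just determines the constant terms of $\ell_1$ and $\ell_2$. It dominates $\Lambda$, since a general $\ell$ is admissible.

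Let $\phi\in\Gamma$ be non-trivial, and choose $x\in D$ with $\phi(x)\neq x$. There is an $\ell$ with $x\in Z_\ell$ and $\phi(x)\notin Z_\ell$. Indeed, if $x$ and $\phi(x)$ differ in one of the coordinates $s,u,v_3,v_4$, we can prescribe the values of $\ell$ at the two points independently. Otherwise they differ in $v_1$ or $v_2$, and any $\ell$ with $x\in Z_\ell$ will do. So the open subset of $I$ defined by $\phi(x)\notin Z_\ell$ is non-empty, and hence it dominates $\Lambda$. It follows that the pairs $\ell$ with $\phi(Z_\ell)=Z_\ell$ lie in a proper closed subset of $\Lambda$.

As $\Gamma$ is countable, a very general $\ell\in\Lambda\cong\CC^{18}$ is admissible and avoids all these subsets. For such an $\ell$, the group $\Aut(X_{3,\ell})$ is trivial by Theorem \ref{thm aut}. The remaining assertions are Proposition \ref{prop X} and Theorem \ref{thm ADP}.
\end{proof}

\section{Examples and further consequences}\label{sec ex}

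\begin{ex}\label{ex explicit}
For $\ell=0$, the variety $X_{k,0}\subset\CC^{k+7}$ is given by
\begin{align*}
s_1s_2s_3-s_1-s_2&=1,\\
R^2(s_1y_1^2+s_2y_2^2)+2R\,(y_1+y_2)z_1+s_3z_1^2+z_2^2&=1,
\end{align*}
where $R=u_1\cdots u_k-u_1-\dots-u_{k-1}-1$. It satisfies Theorem \ref{spray thm} with $n=k+5$. For $k=1$, the function $R$ is a coordinate, and there is a $\Gm$-action with weights $(1,-1,-1)$ on $(R,y_1,y_2)$. For $k=3$, the automorphism group is countable by Theorem \ref{thm aut}. So $X_{3,0}$ is an explicit variety with the algebraic density property on which every action of a connected algebraic group is trivial. It still has the involution $z_2\mapsto-z_2$, which is why the centre has to be moved in Theorem \ref{main thm}.
\end{ex}

The algebraic density property implies the holomorphic density property \cite{V1}. On a connected Stein manifold of dimension at least two with the latter property, the holomorphic automorphisms act $m$-transitively for every $m$ \cite{V2}. Such a manifold is also Oka and holomorphically elliptic (see \cite{FK}). None of the algebraic counterparts of these statements holds for our examples, and adding affine factors does not restore flexibility.

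\begin{cor}
Let $X$ be a variety constructed in the proof of Theorem \ref{main thm}.
\begin{enumerate}
\item The holomorphic automorphism group of $X$ is infinitely transitive, whereas $\Aut(X)$ is trivial.
\item $X$ is holomorphically elliptic, but not algebraically subelliptic.
\item For every $m\geq0$, every $\Ga$-action on $X\times\CC^m$ fixes $\cO(X)$ pointwise. In particular, $X\times\CC^m$ is not flexible.
\end{enumerate}
\end{cor}
\begin{proof}
The first two statements follow from the results just quoted and from the proofs of Theorems \ref{main thm} and \ref{spray thm}. For the third, project the orbit of the generic point to $X$ and apply Proposition \ref{prop generic} with $L=\CC(X\times\CC^m)$.
\end{proof}

\begin{rmk}
We do not know the smallest dimensions in which Theorems \ref{main thm} and \ref{spray thm} hold. Our results do not bear on the opposite direction of the comparison, namely whether flexibility implies the algebraic density property.
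\end{rmk}

\end{document}
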